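\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\FF}{\mathcal{F}}

\title{Higgs Fields, Quadrics and a Torelli Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Higgs fields on a very stable rank $2$ bundle $E$ over a curve $C$ of genus $g$ carry a family of quadrics, the relations of the multiplicity algebra. We prove that for $g\ge4$ this algebra determines $C$ and $\PP(E)$, with no genericity assumption on either. The bound on the genus is sharp. For a plane quartic and even degree, the exceptions are exactly the bundles which Hitchin obtained from syzygetic tetrads.
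\end{abstract}

\section{Introduction}

More than thirty years after introducing his integrable system \cite{H87}, Hitchin asked in \cite{H21} what it looks like on a single cotangent space of the moduli space of rank $2$ bundles. There it is a family of $3g-3$ quadrics in $3g-3$ variables, the relations in what is now called the multiplicity algebra \cite{Hausel,HH}. In genus $2$ and odd degree he found that every very stable bundle gives $x^2,y^2,z^2$, so that both curve and bundle are forgotten. In genus $3$, for the bundle defined by a syzygetic tetrad of bitangents, three of the six moduli of the curve survive. In the sequel \cite{H24} he showed that the algebra also varies with the bundle, in genus $2$ and even degree and along a two-dimensional family in genus $3$. These are the closest results known to us. Hwang and Ramanan \cite{HR} recover the curve from a general cotangent space, but they use a further piece of data, the locus of singular spectral curves. The recent paper \cite{Nollau} treats the degree of the quadratic map when the bundle is not very stable.

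We show here that the loss of information stops at genus $3$. \emph{For every curve $C$ of genus $g\ge4$ and every very stable rank $2$ bundle $E$, the multiplicity algebra determines $C$ and $\PP(E)$} (Theorem~\ref{main}). In the genus $3$ setting of \cite{H21}, a plane quartic and even degree, \emph{the same holds if and only if $E$ does not come from a syzygetic tetrad} (Theorem~\ref{even}). For odd degree on a quartic we prove it for the general bundle. We leave undecided the special bundles of odd degree on a quartic, and the hyperelliptic curves of genus~$3$.

The model is Griffiths' recovery of a general curve from the deformations which have rank one on holomorphic $1$-forms \cite{Griffiths}. Hitchin observed in \cite{H24} that the points of the bicanonical curve give quadrics of rank at most $3$, and our task is to distinguish them from all other such quadrics. We follow the familiar practice of studying a deformation class through the extension it defines (see \cite{CP}, and \cite{Ginensky} for related rank estimates). The new ingredient is the use of the maximal subbundles of $E$. A single one gives a bound which suffices for $g\ge6$. In genus $4$ and $5$ we also need a Chern class calculation on the curve of all of them, and in genus $3$ we compare eight of them.

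\section{The family of quadrics}

\subsection{Multiplicity algebras}

Let $C$ be a smooth connected complex projective curve of genus $g\ge2$, with canonical bundle $K$, and let $E$ be a rank $2$ bundle on $C$. The bundle $W=\End_0E$ has the nondegenerate symmetric form $\tr ab$ and the Lie bracket $\Lambda^2W\cong W$. Tensor products with line bundles are written by juxtaposition, and we put $V=H^0(WK)$.

We assume throughout that $E$ is \emph{very stable}: $\tr\Phi^2\ne0$ for all non-zero $\Phi\in V$. Then $E$ is stable, so $H^0(W)=0$, $\dim V=3g-3$, and $W$ is polystable of degree zero \cite{NS}. Each $\alpha\in H^1(K^*)=H^0(K^2)^*$ defines a symmetric form
\[
Q_\alpha(\Phi,\Phi')=\alpha(\tr\Phi\Phi')
\]
on $V$. The \emph{multiplicity algebra} is the polynomial ring $\mathbb C[V]$ modulo these quadrics.

The quadrics have no common zero in $\PP(V)$, so $\alpha\mapsto Q_\alpha$ is injective. The algebra is local and equal to its associated graded algebra. Hence $(C,E)$ and $(C',E')$ have isomorphic algebras exactly when there are linear isomorphisms $a\colon V\to V'$ and $b\colon H^0(K^2)\to H^0(K'^2)$ with
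\begin{equation}\label{equiv}
\tr(a\Phi)^2=b(\tr\Phi^2).
\end{equation}
We say that \emph{the algebra determines $C$ and $\PP(E)$} if, whenever a very stable bundle $E'$ on any curve $C'$ has an isomorphic algebra, there is an isomorphism $f\colon C'\to C$ such that $E'$ is the tensor product of $f^*E$ with a line bundle.

\subsection{Maximal subbundles}\label{maximal}

Line subbundles $A\subset E$ correspond to null line subbundles $N=\Hom(E/A,A)\subset W$. The orthogonal bundle $N^\perp$ consists of the endomorphisms in $W$ which preserve $A$. The eigenvalue on $A$ identifies $N^\perp/N$ with $\OO$, and $W/N^\perp\cong N^*$. Very stability and Serre duality give
\begin{equation}\label{vs}
H^0(NK)=0,\qquad H^1(N^*)=0 .
\end{equation}
Let $s$ be the minimum of $-\deg N=\deg E-2\deg A$. By \eqref{vs} and Riemann--Roch $s\ge g-1$, and Nagata's theorem \cite{Nagata} says that $s\le g$. So $s$ is $g-1$ or $g$, according to the parity of $\deg E$.

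The subbundles with $\deg N=-s$ form a projective Quot scheme $\MM$, which by \eqref{vs} is smooth of dimension $s-g+1$. If $s=g-1$ it has $2^g$ points. For a general bundle this count is classical (see \cite{Holla}). It holds for every very stable bundle because, by \eqref{vs}, in a family of such bundles the schemes $\MM$ form a finite unramified covering of the base.

For a line bundle $L$ let $Z_L$ be the cone of sections $\phi\in H^0(\End E\otimes L)$ with $\det\phi=0$. It is defined by $h^0(L^2)$ equations, so
\begin{equation}\label{ineq}
h^0(WL)+h^0(L)\le h^0(L^2)+\dim Z_L .
\end{equation}

\begin{Lemma}\label{cone}
If $\deg L<s$ then $Z_L=0$. If $\deg L=g-1$ then $\dim Z_L\le1$, and $Z_L=0$ for all but finitely many such $L$.
\end{Lemma}

\begin{proof}
A non-zero $\phi\in Z_L$ factors as $E\to E/A_1\to A_2L\to EL$ for line subbundles $A_1,A_2$ of $E$. The middle map is a non-zero section of a line bundle of degree at most $\deg L-s$, so $\deg L\ge s$. If $\deg L=g-1$, then $s=g-1$, both $A_i$ belong to the finite set $\MM$, and the middle map is an isomorphism. The pair $A_1,A_2$ then determines $L$, and determines $\phi$ up to scale.
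\end{proof}

\subsection{The bicanonical curve}

From now on $g\ge3$, so that $K^2$ embeds $C$ in $\PP^{3g-4}=\PP(H^1(K^*))$. Define
\[
\Sigma=\{[\alpha]\in\PP^{3g-4}:\rk Q_\alpha\le3\}.
\]
The quadric of a point $x\in C$ is $\tr\Phi(x)^2$, so $C\subset\Sigma$. Call an irreducible curve \emph{nondegenerate} if it lies in no hyperplane.

\begin{Proposition}\label{recover}
If $C$ is the only nondegenerate curve in $\Sigma$, then the algebra determines $C$ and $\PP(E)$.
\end{Proposition}

\begin{proof}
Given \eqref{equiv}, the transpose of $b$ takes $C'$ isomorphically to a nondegenerate curve in $\Sigma$, hence to $C$. Use this to identify the two curves. The transpose of $b$ now fixes each point of a nondegenerate curve, so $b$ is a scalar. After rescaling $a$ we have $\tr(a\Phi)^2=\tr\Phi^2$.

By Serre duality, the image of $V$ in the fibre $(WK)_x$ is the annihilator of the polar parts of sections of $W(x)$. Since $s\ge2$, Lemma~\ref{cone} and \eqref{ineq} give
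\begin{equation}\label{point}
h^0(W(x))\le h^0(\OO(2x))-1 .
\end{equation}
So the image is the whole fibre, except possibly at the Weierstrass points of a hyperelliptic curve, where $H^0(W(x))$ may be spanned by one non-zero section $\Psi$. In that case $\det\Psi$ is not constant, for otherwise $\Psi$ minus a constant would be a non-zero element of $Z_{\OO(x)}$. Thus $\det\Psi$ has a double pole and the polar part of $\Psi$ is not null. In all cases the image of $V$ contains a plane on which the form is nondegenerate.

The generic fibre of $WK$ is the quotient of $V\otimes\mathbb C(C)$ by the radical of $\tr\Phi\Phi'$, and similarly for $W'K$. So $a$ induces a meromorphic isometry from $W$ to $W'$. Given $x$, trivialize $K$ near $x$ and choose $\Phi_1,\Phi_2\in V$ spanning a nondegenerate plane at $x$. The isometry takes the local frame $\Phi_1,\Phi_2,[\Phi_1,\Phi_2]$ to $a\Phi_1,a\Phi_2,\pm[a\Phi_1,a\Phi_2]$. This is again a local frame, since it has the same Gram matrix. Hence $W\cong W'$ as orthogonal bundles, and their bundles of null lines $\PP(E)$ and $\PP(E')$ are isomorphic.
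\end{proof}

\section{Extensions}

\subsection{The rank of a quadric}

A non-zero class $\alpha\in H^1(K^*)$ defines a non-split extension
\[
0\to\OO\stackrel{e}{\to}F_\alpha\to K\to0
\]
with $\Lambda^2F_\alpha\cong K$. If we tensor with $W$, the connecting homomorphism $V\to H^1(W)=V^*$ is $Q_\alpha$. Since $H^0(W)=0$, its kernel is $H^0(W\otimes F_\alpha)$. Therefore
\begin{equation}\label{rank}
[\alpha]\in\Sigma\quad\Longleftrightarrow\quad h^0(W\otimes F_\alpha)\ge3g-6 .
\end{equation}

For an effective divisor $D$ let $\langle D\rangle\subset\PP^{3g-4}$ be its span, the annihilator of $H^0(K^2(-D))$. This is a proper subspace if $\deg D\le2g-2$. If the inclusion $K(-D)\to K$ lifts to $F_\alpha$, then $\alpha$ maps to zero in $H^1(K^*(D))$, which means that $[\alpha]\in\langle D\rangle$.

\subsection{Extensions which are not stable}

\begin{Proposition}\label{unstable}
Suppose that $g\ge4$, or that $C$ is a plane quartic. The points $[\alpha]\in\Sigma\setminus C$ for which $F_\alpha$ is not stable lie in finitely many hyperplanes.
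\end{Proposition}

\begin{proof}
A line subbundle of $F=F_\alpha$ of degree at least $g-1$ maps non-trivially to $K$. So it is $K(-D)$ for an effective divisor $D$ of degree $d$ with $1\le d\le g-1$, and $[\alpha]\in\langle D\rangle$. Since $[\alpha]\notin C$ we have $d\ge2$. The quotient is $M=\OO(D)$, and $D$ is the divisor of the image of $e$ in $M$. By Riemann--Roch and Serre duality,
\begin{equation}\label{twice}
3g-6\le h^0(W\otimes F)\le h^0(WKM^*)+h^0(WM)=2h^0(WM)+3(g-1-d).
\end{equation}
Thus $2h^0(WM)\ge3d-3$.

Suppose first that $d\le g-2$. From \eqref{ineq}, Lemma~\ref{cone} and Clifford's theorem,
\[
h^0(WM)\le h^0(M^2)-h^0(M)\le(d+1)-1=d .
\]
This forces $d$ to be $2$ or $3$, with equality throughout. So $h^0(M)=1$, the curve is hyperelliptic, and $M^2$ is the $d$th power of the hyperelliptic line bundle. There are finitely many such $M$, and hence finitely many $D$.

Now let $d=g-1$, so that $2h^0(WM)\ge3g-6$. If $Z_M=0$ and $M^2\not\cong K$, then \eqref{ineq} gives $h^0(WM)\le g-2$, which is too small. By Lemma~\ref{cone}, $M$ therefore belongs to a finite set. If $h^0(M)=1$ we again have finitely many $D$, and this finishes the proof for a plane quartic.

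If $h^0(M)\ge2$ then \eqref{ineq} gives $h^0(WM)\le g+1-2=g-1$. For $g\ge4$ the only possibility is
\[
g=4,\qquad M^2\cong K,\qquad h^0(M)=2,\qquad h^0(WM)=3 .
\]
Here $F$ is an extension of $M$ by $M$, with class $\epsilon\in H^1(\OO)=H^0(K)^*$. Equality holds in \eqref{twice}, so every $\Psi\in H^0(WM)$ lifts to $W\otimes F$, and hence $\epsilon(\tr\Psi^2)=0$. No non-zero $\Psi$ is nilpotent, as we see on multiplying by a section of $M$. So the forms $\tr\Psi^2$ span at least three of the four dimensions of $H^0(K)$. Consequently $\epsilon$ is either zero or determined up to scale by $M$.

If $\epsilon=0$ then $F=M\oplus M$. The two components of the nowhere vanishing section $e$ form a basis of $H^0(M)$, so $e$ is unique up to an automorphism of $F$, and we obtain at most one point $[\alpha]$.

If $\epsilon\ne0$, the form $\epsilon(\sigma\tau)$ on $H^0(M)$ is non-zero. Otherwise the determinant would map the $5$-dimensional space $H^0(\End E\otimes M)$ to the $3$-dimensional kernel of $\epsilon$, giving $\dim Z_M\ge2$. The image of $e$ lifts to $F$, so it lies in the radical of this form and therefore spans it. Thus $M$ determines $D$.
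\end{proof}

\subsection{Null lines}

When $F$ is stable we filter the other factor of $W\otimes F$. For $N\in\MM$, the projection $W\to N^*$ and the sequence $0\to\OO\to W/N\to N^*\to0$ give a complex
\begin{equation}\label{complex}
H^0(W\otimes F)\to H^0(N^*F)\to H^1(F).
\end{equation}

\begin{Proposition}\label{null}
Let $F$ be a rank $2$ bundle with $\Lambda^2F\cong K$ and with no line subbundle of degree $\ge s$, and let $N\in\MM$. Then $H^1(N^*F)=0$, the first map in \eqref{complex} is injective and the second is surjective. In particular
\begin{equation}\label{bound}
h^0(W\otimes F)+h^0(F)\le2s .
\end{equation}
\end{Proposition}

\begin{proof}
Since $\deg N^*=s$, the hypothesis gives $H^0(NF)=0$. We have $F^*K\cong F$, so by duality $H^1(N^*F)=0$. Riemann--Roch then gives $h^0(N^*F)=2s$, and also $h^1(F)=h^0(F)$.

The kernel of the first map is $H^0(N^\perp\otimes F)$. The cokernel of the second is $H^1((W/N)\otimes F)$, which is dual to the same space. So it suffices to show that $H^0(N^\perp\otimes F)=0$.

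Let $\Psi$ be a non-zero section, and let $f\in H^0(F)$ be its image under $N^\perp\to\OO$. As $H^0(NF)=0$, we have $f\ne0$. Taking the exterior product in $F$ gives a Higgs field $\Psi\wedge f\in H^0(N^\perp K)$, whose eigenvalue on $A$ is $f\wedge f=0$. It is therefore a section of $NK$, and vanishes by \eqref{vs}. This says that $\Psi$ is a section of $N^\perp L$, where $L\subset F$ is the line subbundle generated by $f$. Now $\Psi-f\cdot\mathrm{id}$ annihilates $A$ and has non-zero trace, so it is a non-zero element of $Z_L$. By Lemma~\ref{cone}, $\deg L\ge s$, contrary to the hypothesis.
\end{proof}

In particular, if $F_\alpha$ is stable then $Q_\alpha$ has rank at least $g$ when $s=g-1$, and at least $g-2$ when $s=g$. For $g\ge4$ this excludes rank $\le3$ except when $s=g=4$ or $s=g=5$.

\section{Genus 4 and higher}

\subsection{Complete families}

When $s=g$ the null line moves in a one-parameter family, and \eqref{complex} becomes a complex of vector bundles.

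\begin{Proposition}\label{family}
Suppose that $s=g$. Let $T$ be a smooth connected projective curve, and $\FF$ a rank $2$ bundle on $T\times C$ such that each $F_t$ is semistable with determinant $K$. If
\[
h^0(F_t)\ge1,\qquad h^0(W\otimes F_t)\ge2g-2
\]
for general $t$, then the induced map from $T$ to the moduli space of semistable bundles is constant.
\end{Proposition}

\begin{proof}
Let $Y$ be a component of the smooth projective curve $\MM$, and $\mathcal N\subset W$ the universal null line on $Y\times C$. We write $\pi$ for any projection along $C$, and omit pull-backs from the notation. We have $\Lambda^2\FF=K\Lambda$ for a line bundle $\Lambda$ on $T$.

On $T$, the sheaf $\mathcal U=\pi_*(W\otimes\FF)$ is a vector bundle of rank at least $2g-2$, and $\pi_*\FF$ has a line subbundle $\mathcal S$. Since $T$ is a smooth curve, their fibres inject into $H^0(W\otimes F_t)$ and $H^0(F_t)$ for \emph{every} $t$.

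A semistable $F_t$ has no line subbundle of degree $\ge g$, so Proposition~\ref{null} applies at every point of the surface $Y\times T$. Hence $\mathcal G=\pi_*(\mathcal N^*\FF)$ is a vector bundle of rank $2g$. Pairing $H^1(F_t)$ with $\mathcal S_t\subset H^0(F_t)$, we obtain from \eqref{complex} a complex
\[
\mathcal U\to\mathcal G\to\mathcal S^*\Lambda ,
\]
in which the first map is injective and the second surjective on every fibre. Its cohomology is a vector bundle $\mathcal H$ on $Y\times T$ of rank at most $2g-1-(2g-2)=1$.

We calculate its Chern character in rational cohomology. Put $\nu=c_1(\mathcal N)$, $\lambda=c_1(\Lambda)$ and $\Delta=c_2(\FF)-c_1(\FF)^2/4$. The bundle $W$ is pulled back from $C$ and has a filtration with quotients $\mathcal N,\OO,\mathcal N^*$, so $\nu^2=\ch_2W=0$. Moreover
\begin{equation}\label{chF}
\ch(\FF)\operatorname{td}(C)=e^{\lambda/2}(2-\Delta)=2+\lambda-\Delta .
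\end{equation}
Grothendieck--Riemann--Roch now gives
\[
\ch\mathcal G=\pi_*\big((1-\nu)(2+\lambda-\Delta)\big)=2g+(g\lambda-\pi_*\Delta)+\pi_*(\nu\Delta).
\]
Since $\mathcal U$ and $\mathcal S^*\Lambda$ come from $T$, the class $c_1(\mathcal H)$ is pulled back from $T$, and $\ch_2\mathcal H=\pi_*(\nu\Delta)$. But $\rk\mathcal H\le1$, so $\ch_2\mathcal H=c_1(\mathcal H)^2/2=0$. Integrating, we find for $x\in C$
\[
\deg\big(\mathcal N|_{Y\times\{x\}}\big)\cdot\int_{T\times C}\Delta=0 .
\]

The first factor is independent of $x$, and is the degree of a line subbundle of the trivial bundle $Y\times W_x$. If it were zero, the line $N_x\subset W_x$ would be independent of $N\in Y$ for all $x$, which is impossible since $Y$ is a curve. So $\int\Delta=0$.

By \eqref{chF}, $\int\Delta$ is the degree of $(\det R\pi_*\FF)^*$ on $T$. This line bundle is the pull-back of the theta line bundle on the moduli space of semistable bundles of determinant $K$, which is ample \cite{DN}. The map is therefore constant.
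\end{proof}

\subsection{The Torelli theorem}

The number $3g-6$ in \eqref{rank} reaches $2g-2$ precisely when $g\ge4$.

\begin{Theorem}\label{main}
Let $C$ be any curve of genus $g\ge4$ and $E$ any very stable rank $2$ bundle on $C$. Then the bicanonical curve is the only nondegenerate curve of quadrics of rank at most $3$ in the family defined by $\tr\Phi^2$, and the multiplicity algebra determines $C$ and $\PP(E)$.
\end{Theorem}

\begin{proof}
By Proposition~\ref{recover} it is enough to prove the first statement. Let $X\ne C$ be a nondegenerate curve in $\Sigma$. It meets $C$, and each hyperplane, in a finite set. So by Proposition~\ref{unstable}, $F_\alpha$ is stable for all but finitely many $[\alpha]\in X$. For these points \eqref{rank} and \eqref{bound} give
\[
3g-6+h^0(F_\alpha)\le2s .
\]
Since $g\ge4$ and $h^0(F_\alpha)\ge1$, we must have $s=g$ and $h^0(F_\alpha)\le2$.

Let $T$ be the normalization of $X$, and pull back the universal extension to $T\times C$. By Langton's theorem \cite{Langton}, elementary modifications along the finitely many unstable fibres turn it into a family $\FF$ of semistable bundles of determinant $K$, without changing the other fibres. Proposition~\ref{family} applies to $\FF$. So for all but finitely many $[\alpha]\in X$, the bundle $F_\alpha$ is isomorphic to a fixed stable bundle $F$.

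If $h^0(F)=1$ then $e$ is unique up to scale, and $F$ determines the point $[\alpha]$. If $h^0(F)=2$, extend $e$ to a basis $e,e'$. The $1$-form $e\wedge e'$ is non-zero because $e$ vanishes nowhere, and its divisor $D$ depends only on $F$. The section $e'$ lifts $K(-D)\cong\OO$ to $F$, so $[\alpha]\in\langle D\rangle$. In both cases $X$ lies in a hyperplane, a contradiction.
\end{proof}

\begin{Remark}
In no genus can ``very stable'' be replaced by ``stable''. Take an elliptic curve $C_0$, a line bundle $\delta$ of degree $g-1$, and the double covering $p\colon C\to C_0$ branched over a reduced divisor in $|\delta^2|$. Then $K=p^*\delta$ and $p_*\OO=\OO\oplus\delta^*$. If $E_0$ is a stable bundle of rank $2$ and odd degree on $C_0$, then $W_0=\End_0E_0$ is the sum of the three line bundles of order $2$. The bundle $E=p^*E_0$ is polystable and $H^0(W)=H^0(W_0)\oplus H^0(W_0\delta^*)=0$, so it is stable. But $V=H^0(W_0\delta)$, so the quadratic map does not change as the branch divisor, and with it the curve, varies. Its image lies in the $(2g-2)$-dimensional space $H^0(\delta^2)$. This also gives a negative answer to \cite[Question~1.1]{Nollau}, which asks whether the map is dominant for every stable bundle.
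\end{Remark}

\section{Plane quartics}

In this section $C$ is a non-hyperelliptic curve of genus $3$. By Propositions~\ref{recover} and~\ref{unstable}, the algebra determines $C$ and $\PP(E)$ whenever the set
\[
\Sigma^{\rm st}=\{[\alpha]\in\Sigma: F_\alpha\text{ is stable}\}
\]
lies in finitely many hyperplanes.

\subsection{Eight isometries}

Let $E$ have even degree. Then $s=2$ and there are eight maximal subbundles $A_1,\dots,A_8$, those which appear in Pauly's study of the Coble quartic \cite{Pauly}. By \eqref{vs} and Riemann--Roch, $N_iK$ has no cohomology, so $H^0(N_i^\perp K)\cong H^0(K)$. We obtain linear maps $\phi_i\colon H^0(K)\to V$, where $\phi_i(\sigma)$ is the unique Higgs field preserving $A_i$ with eigenvalue $\sigma$. They satisfy
\begin{equation}\label{iso}
\tr\phi_i(\sigma)\phi_i(\tau)=2\sigma\tau .
\end{equation}

For $i\ne j$ the map $A_i\oplus A_j\to E$ degenerates on a divisor $D_{ij}$ of degree $2$. The meromorphic endomorphism which is $1$ on $A_i$ and $-1$ on $A_j$ has polar divisor $D_{ij}$. The Higgs fields preserving both subbundles are its multiples by the one-dimensional space $H^0(K(-D_{ij}))$. Hence
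\begin{equation}\label{kernels}
\dim\ker(\phi_i+\phi_j)=1,\qquad\ker(\phi_i-\phi_j)=0 .
\end{equation}

\begin{Proposition}\label{eight}
If $E$ has even degree and $W$ is not a direct sum of line bundles, then $\Sigma^{\rm st}$ lies in finitely many hyperplanes.
\end{Proposition}

\begin{proof}
Define skew forms on $H^0(K)$, with values in $H^0(K^2)$, by
\[
\omega_{ij}(\sigma,\tau)=\tr\phi_i(\sigma)\phi_j(\tau)-\tr\phi_i(\tau)\phi_j(\sigma).
\]
Let $[\alpha]\in\Sigma^{\rm st}$. By \eqref{rank} and \eqref{bound}, $Q_\alpha$ has rank exactly $3$ and $h^0(F_\alpha)=1$. The latter says that the form $2\alpha(\sigma\tau)$ on $H^0(K)$ is nondegenerate. So by \eqref{iso} each $\phi_i$ induces an isometry $\bar\phi_i$ from $H^0(K)$ onto the $3$-dimensional space $V/\ker Q_\alpha$.

Isometries fall into two classes according to orientation, so we can find three distinct indices $i,j,k$ in the same class. Then $\gamma=\bar\phi_j^{-1}\bar\phi_i$ lies in $\mathrm{SO}(3,\mathbb C)$, and by \eqref{kernels} it has $-1$ as an eigenvalue. Such an element is an involution, and hence self-adjoint. It follows that
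\[
Q_\alpha(\phi_i(\sigma),\phi_j(\tau))=2\alpha\big(\gamma(\sigma)\,\tau\big)
\]
is symmetric in $\sigma,\tau$. Thus $\alpha$ annihilates the image of $\omega_{ij}$, and in the same way that of $\omega_{ik}$. These are linear conditions on $\alpha$, and it remains to show that $\omega_{ij}$ and $\omega_{ik}$ cannot both vanish.

Suppose that $\omega_{ij}=0$, and let $V^\pm$ be the image of $\phi_i\pm\phi_j$. By \eqref{kernels}, $\dim V^+=2$ and $\dim V^-=3$. By \eqref{iso}, $\tr\Phi^+\Phi^-=0$ for all $\Phi^\pm\in V^\pm$. Since $W$ has rank $3$, one of the two spaces consists of sections of $LK$ for a line subbundle $L\subset W$.

We have $\deg L\le0$. Also $L$ is not trivial, and by \eqref{point} it is not of the form $\OO(-x)$. On a plane quartic it follows that $h^0(LK)\le2$, with equality only if $\deg L=0$. So the space in question is $V^+$, and $L=L_{ij}$ has degree zero. It is not null, because $s=2$. The involution of $W$ which is $1$ on $L_{ij}$ and $-1$ on its orthogonal complement takes $\phi_i$ to $\phi_j$.

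If also $\omega_{ik}=0$, then $L_{ik}\ne L_{ij}$, since $\phi_k\ne\phi_j$. A polystable bundle of rank $3$ and degree zero with two distinct line subbundles of degree zero is a direct sum of line bundles, contrary to the hypothesis.
\end{proof}

\subsection{The exceptional bundles}

Now suppose that $W=U_1\oplus U_2\oplus U_3$. Each $U_i$ has degree zero, and no subbundle of degree zero is null. So $U_i^2$ is trivial and the $U_i$ are pairwise non-isomorphic. The sum is therefore orthogonal, and as $U_1U_2U_3$ is trivial the $U_i$ are the non-zero elements of a plane in $H^1(C,\mathbb Z_2)$. The parity of $\deg E$ is $w_2(W)$, which is the intersection number of $U_1$ and $U_2$.

For even degree the plane is thus isotropic. Such planes correspond to the $315$ syzygetic tetrads, sets of four odd theta characteristics $\theta,\theta U_1,\theta U_2,\theta U_3$, and we have exactly the bundles of \cite[Section~5.4]{H21} (see \cite{Dolgachev} for the classical facts). That these can fail to determine the curve is Hitchin's observation, and we use his normal form to check that they always do.

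\begin{Theorem}\label{even}
Let $E$ be a very stable rank $2$ bundle of even degree on a smooth plane quartic $C$. The multiplicity algebra determines $C$ and $\PP(E)$ if and only if $\PP(E)$ is not defined by a syzygetic tetrad.
\end{Theorem}

\begin{proof}
One direction follows from Proposition~\ref{eight}. For the other, let $t_0,\dots,t_3$ be non-zero sections of the four theta characteristics. Then $w_i=t_i^2$ are the bitangents, $p=t_0t_1t_2t_3$ is a conic, and $C$ has equation $w_0w_1w_2w_3=p^2$. With $\{i,j,k\}=\{1,2,3\}$, the space $H^0(KU_i)$ has basis $t_0t_i,t_jt_k$, and in suitable coordinates
\[
\tr\Phi^2=\sum_{i=1}^3\big(x_i^2\,w_0w_i+y_i^2\,w_jw_k+2x_iy_i\,p\big).
\]
A linear relation among $w_1,w_2,w_3$ would give a non-zero nilpotent $\Phi$ with all $y_i=0$. By symmetry, no three of the bitangents are concurrent. So we may normalize them by $\sum w_i=0$, and the six products $w_0w_i,w_jw_k$ form a basis of $H^0(K^2)$. Writing $p=\sum(a_iw_0w_i+b_iw_jw_k)$, we obtain the relations of \cite[Proposition~5.4]{H21}:
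\begin{equation}\label{tetrad}
x_i^2+2a_i\sum_lx_ly_l,\qquad y_i^2+2b_i\sum_lx_ly_l .
\end{equation}

Rescaling the $x_i$ and $y_i$ inversely shows that the coefficients $(ca_i,c^{-1}b_i)$ give an isomorphic algebra for each $c\in\mathbb C^*$. For $c$ near $1$ they define a smooth quartic with a tetrad, whose bundle is very stable because its algebra is finite-dimensional. Since $p\ne0$, the coefficients vary with $c$. A given curve has finitely many ordered tetrads, each of which determines the coefficients up to sign. So infinitely many non-isomorphic curves share the algebra of $E$.
\end{proof}

\begin{Remark}
The quadrics \eqref{tetrad} have no base point when all $a_i,b_i$ vanish, and hence none for general values (see also \cite[Section~4.5]{H24}). So very stable exceptions do occur, and Theorem~\ref{main} fails in genus $3$. It fails in genus $2$ by \cite[Proposition~4.1]{H21}.
\end{Remark}

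\subsection{Odd degree}

For odd degree we have only a generic statement, obtained by varying the bundle.

\begin{Proposition}
Let $C$ be any smooth plane quartic. For a general rank $2$ bundle $E$ of odd degree, $\Sigma^{\rm st}$ is finite, and so the algebra determines $C$ and $\PP(E)$.
\end{Proposition}

\begin{proof}
In the $6$-dimensional moduli space with fixed odd determinant, let $S$ be the open set of very stable bundles for which $W$ has no line subbundle $L$ of degree $\ge-1$. This set is not empty. Otherwise, by generic smoothness, for some very stable $E$ such a subbundle $L$ would extend along every first order deformation of $E$. The map $H^1(W)\to H^1(\Hom(L,W/L))$ defined by the bracket would then be zero. But $L$ is not null, so $W\to\Hom(L,W/L)$ is generically surjective, and the map on $H^1$ is surjective. Its target is non-zero, since $\chi(\Hom(L,W/L))=-3\deg L-4<0$.

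Let $E\in S$ and let $F$ be stable with determinant $K$. The bracket on $W$ and the exterior product on $F$ define a \emph{symmetric} product $[\Psi,\Psi']\in V$ on $H^0(W\otimes F)$. If $\Psi=(u,v)$ and $\Psi'=(u',v')$ in a local frame of $F$, it is $[u,v']+[u',v]$. We claim that it has no zero divisors.

If $\Psi\ne0$ and $[\Psi,\Psi]=0$, then $u,v$ are dependent, so $\Psi$ is a section of $WM$ for a line subbundle $M\subset F$. Since $\deg M\le1$, this contradicts $E\in S$. Suppose next that $[\Psi,\Psi']=0$ with $\Psi,\Psi'$ linearly independent. Taking inner products with $u$ and $v$ shows that $u',v'$ lie generically in the plane spanned by $u,v$. Hence $[\Psi,\Psi]$ and $[\Psi',\Psi']$ are sections of the same line subbundle of $WK$. This has degree at most $2$, so the two sections are proportional. Some non-zero combination $\Psi+c\Psi'$ then has square zero, which we have just excluded. This proves the claim.

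Now fix $\alpha$ with $F=F_\alpha$ stable, and suppose that $h^0(W\otimes F)\ge3$ along a surface in $S$. At a general point of the surface $h^0$ is locally constant, so $[\xi,\Psi]=0$ in $H^1(W\otimes F)$ for every section $\Psi$ and every $\xi\in H^1(W)$ tangent to the surface. By Serre duality, all products $[\Psi,\Psi']$ lie in the $4$-dimensional annihilator in $V$ of the tangent plane. For a $3$-dimensional subspace $U\subset H^0(W\otimes F)$, the kernel of $S^2U\to V$ therefore contains a pencil. A pencil of symmetric $3\times3$ matrices has a member of rank $1$ or $2$, and this is a product of two non-zero vectors, contradicting the claim.

So the set of pairs $(E,[\alpha])\in S\times\PP^5$ with $[\alpha]\in\Sigma^{\rm st}$ has fibres of dimension at most $1$ over $\PP^5$. It has dimension at most $6$, and its general fibre over $S$ is finite.
\end{proof}

\end{document}
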